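# Truncation in BD and stochastic homogenisation of cohesive energies with linear growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an $L^\infty$ truncation theorem for functions of bounded deformation. We use it to obtain almost sure homogenisation of free-discontinuity energies with linear growth on $BD$, in the standard scaling, for surface densities that are not homogeneous in the jump. This case was left open by Dal Maso and Donati. We also prove their homogenisation theorem, in their scaling, assuming only measurability, stationarity and the growth bounds.

## 1. Setting and results

Let $d\ge2$. For $u\in BD$ write
$$Eu=\mathcal Eu\,\mathcal L^d+E^su,\qquad E^su=E^cu+[u]\odot\nu_u\,\mathcal H^{d-1}\llcorner J_u .$$
Fix $0<c_1\le c_3$ and $c_2,c_4\ge0$. A triple $(f,h,g)$ of nonnegative Borel functions is *admissible* if $g(x,\zeta,\nu)=g(x,-\zeta,-\nu)$ and
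$$c_1|A|-c_2\le f(x,A)\le c_3|A|+c_4,\qquad c_1|A|\le h(x,A)\le c_3|A|,$$
$$c_1|\zeta\odot\nu|\le g(x,\zeta,\nu)\le c_3|\zeta\odot\nu|$$
for all $x,\zeta\in\mathbb R^d$, $A\in\mathbb R^{d\times d}_{\rm sym}$ and $\nu\in\mathbb S^{d-1}$. Its *energy* is
$$F^{f,g}(u,S)=\int_Sf(x,\mathcal Eu)\,dx+\int_Sh\Big(x,\frac{dE^cu}{d|E^cu|}\Big)d|E^cu|+\int_{J_u\cap S}g(x,[u],\nu_u)\,d\mathcal H^{d-1}.$$
We suppress $h$ in the notation. The usual choice is the recession function of $f$. For bounded open $U$, we extend energies by $+\infty$ to $L^1(U;\mathbb R^d)\setminus BD(U)$.

We consider two rescalings. Both use $f(x/\varepsilon,A)$ and $h(x/\varepsilon,A)$, and their surface densities are
$$g(x/\varepsilon,\zeta,\nu)\ \text{ for }F^{f,g}_\varepsilon,\qquad\quad \varepsilon\, g(x/\varepsilon,\zeta/\varepsilon,\nu)\ \text{ for }G^{f,g}_\varepsilon .$$
The first is the standard one.

A *cell* is a nonempty bounded open convex set. For an energy $F$, a cell $P$ and $w\in BD(P)$, put
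$$m_F(w,P)=\inf\{F(u,P):u\in BD(P),\ u=w\text{ on }\partial P\}.$$
Let $\ell_A(y)=Ay$ and $u_{x,\zeta,\nu}(y)=\zeta\,1_{\{(y-x)\cdot\nu>0\}}$. Let $Q$ be the unit coordinate cube centred at $0$, and let $Q_\nu$ be a fixed rotation of $Q$ with a face normal to $\nu$. We say that $F$ has *bulk limit* $\bar f$, respectively *surface limit* $\bar g$, if for all values of $x,A,\zeta,\nu$
$$\bar f(A)=\lim_{r\to\infty}\frac{m_F(\ell_A,rx+rQ)}{r^d},\qquad\text{respectively}\qquad\bar g(\zeta,\nu)=\lim_{r\to\infty}\frac{m_F(u_{rx,\zeta,\nu},rx+rQ_\nu)}{r^{d-1}}.$$
With $\bar f^\infty(A)=\limsup_{t\to\infty}\bar f(tA)/t$, set
$$I_{\bar f,\bar g}(u,S)=\int_S\bar f(\mathcal Eu)\,dx+\int_S\bar f^\infty\Big(\frac{dE^cu}{d|E^cu|}\Big)d|E^cu|+\int_{J_u\cap S}\bar g([u],\nu_u)\,d\mathcal H^{d-1}.$$

Let $(\Omega,\mathcal T,\mathbb P)$ be a complete probability space with a group $(\tau_z)_{z\in\mathbb Z^d}$ of measure-preserving maps. A *stationary triple* is jointly measurable in $\omega$ and the other variables, is admissible for each $\omega$, and satisfies $f(\omega,x+z,A)=f(\tau_z\omega,x,A)$, and likewise for $h$ and $g$. Periodic triples are a special case.

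### Previous results

The best result I know for these energies is due to Dal Maso and Donati [DD, Theorems 9.7 and 10.6]. They prove almost sure $\Gamma$-convergence of $G^{f,g}_\varepsilon$, with $h=f^\infty$, under three further assumptions:

- $f$ and $g$ are uniformly Lipschitz in $A$ and $\zeta$;
- $|f-f^\infty|\le c(1+f^{1-\alpha})$ for some $\alpha\in(0,1)$;
- for all $x,\zeta,\nu$ and $s,t>0$,
$$\Big|\frac{g(x,s\zeta,\nu)}s-\frac{g(x,t\zeta,\nu)}t\Big|\le c\Big(\frac{g(x,s\zeta,\nu)}s+\frac{g(x,t\zeta,\nu)}t\Big)\Big(\frac1s+\frac1t\Big).\tag{1.1}$$

They treat the standard functional $F^{f,g}_\varepsilon$ only when $g$ is positively $1$-homogeneous in $\zeta$, and they identify the lack of a truncation argument in $BD$ as the obstacle. In fact (1.1), as stated, already forces this homogeneity: replace $(\zeta,s,t)$ by $(\zeta/k,ks,kt)$ and let $k\to\infty$.

In $BV$, where truncation is available, Cagnetti, Dal Maso, Scardia and Zeppieri [CDSZ2] treated the standard scaling with non-homogeneous $g$. They assume continuity of the integrands, the same power rate for $f$, and the condition on $g$ in (H) below. Purely bulk energies on $BD$ were homogenised in [CFV] (periodic case) and [AM] (stationary case).

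### New results

For the standard scaling we use the following hypothesis. It requires no rate and no uniformity in $\omega$.

**(H)** The limits $f^\infty(x,A)=\lim_{t\to\infty}f(x,tA)/t$ and $g_0(x,\zeta,\nu)=\lim_{t\to0^+}g(x,t\zeta,\nu)/t$ exist, uniformly for $x\in\mathbb R^d$ and $|A|=|\zeta|=|\nu|=1$.

**Theorem A.** *Let $(f,h,g)$ be a stationary triple. Almost surely the following holds for all bounded open $U$, with $\Gamma$-limits taken in $L^1(U;\mathbb R^d)$ as $\varepsilon\to0$.*

*(a) Assume (H). Then $F^{f,g_0}$ has a bulk limit $f_{\rm hom}$, $F^{f^\infty,g}$ has a surface limit $g_{\rm hom}$, and*
$$F^{f,g}_\varepsilon(\cdot,U)\xrightarrow{\ \Gamma\ }I_{f_{\rm hom},g_{\rm hom}}(\cdot,U).$$
*Moreover,*
$$\lim_{t\to0^+}g_{\rm hom}(t\zeta,\nu)/t=f^\infty_{\rm hom}(\zeta\odot\nu).\tag{1.2}$$

*(b) With no further assumption, $F^{f,g}$ has a bulk limit $f_{\lim}$, and $G^{f,g}_\varepsilon(\cdot,U)$ $\Gamma$-converges to*
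$$\int_Uf_{\lim}(\mathcal Eu)\,dx+\int_Uf_{\lim}^\infty\Big(\frac{dE^su}{d|E^su|}\Big)d|E^su|.$$

*Both limits are $+\infty$ outside $BD(U)$, and they are deterministic if $(\tau_z)$ is ergodic. The conclusions also hold for any single admissible triple for which the indicated bulk and surface limits exist, with (H) assumed in (a).*

Part (a) settles the case left open in [DD]. Part (b) is the homogenisation theorem of [DD] with all three further assumptions removed.

Unlike in [DD], the limit surface density in (a) is in general not $f^\infty_{\rm hom}(\zeta\odot\nu)$. For example, take $f=h=2|A|$ and $g=\min\{2|\zeta\odot\nu|,1+|\zeta\odot\nu|\}$. Then $f_{\rm hom}=2|A|$, while $g_{\rm hom}\le g$. As in [DD], the linear lower bound on $g$ is kept, so bounded surface densities are not covered.

The main tool is the following theorem. Write $\langle v\rangle_S$ for the mean of $v$ on $S$. For $u\in BD(\mathbb R^d)$ and $\lambda>0$ define
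$$N(z)=\sup_{s>0}\Big(\langle|u|\rangle_{B(z,s)}+s^{1-d}|Eu|(B(z,s))\Big),\qquad O_\lambda=\{N>\lambda\},\qquad R_\lambda=\Big(\frac{|Eu|(\mathbb R^d)}\lambda\Big)^{\frac1{d-1}}.$$

**Theorem B (truncation).** *There is $C=C(d)$ with the following property. The set $O_\lambda$ is open, has measure at most $CR_\lambda^d$, and lies within distance $CR_\lambda$ of $\operatorname{supp}u$. There is $u_\lambda\in BD(\mathbb R^d)$ such that*

1. *$\|u_\lambda\|_\infty\le C\lambda$;*
2. *on $\mathbb R^d\setminus O_\lambda$, $u_\lambda=u$ a.e. and $Eu_\lambda=Eu$ as measures;*
3. *$|Eu_\lambda|(O_\lambda)\le C\int_{O_\lambda}(\lambda/N)^{1/2}\,d|Eu|$.*

*In particular, for all $\lambda_0,\eta>0$ there is $\lambda\in[\lambda_0,e^{1/\eta}\lambda_0]$ with*
$$|Eu_\lambda|(O_\lambda)\le C\eta\,|Eu|(\mathbb R^d).\tag{1.3}$$

In $BV$ one truncates by composing $u$ with a Lipschitz map. In $BD$ this fails, because the chain rule involves the skew part of the gradient. We instead replace $u$ on $O_\lambda$ by rigid motions, chosen using only lines on which $u\cdot\xi$ stays of order $\lambda$, where $\xi$ is the direction of the line. Few such lines pass through a point where $N\gg\lambda$. This produces the weight in item 3.

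## 2. Standard facts

Constants $C$ depend only on $d,c_1,\dots,c_4$. A *rigid motion* is an affine map with skew gradient. If $a$ is affine, $B$ is a ball of radius $r$, and $S\subset B$ satisfies $|S|\ge c(d)|B|$, then
$$\sup_B|a|+r|\nabla a|\le C\langle|a|\rangle_S.\tag{2.1}$$
We use the following published results.

**(F1)** [T] On a ball $B$ of radius $r$, each $u\in BD(B)$ admits a rigid motion $a$ with $\int_B|u-a|\le Cr|Eu|(B)$. The embedding $BD(B)\subset L^1(B)$ is compact. For $u\in BD(\mathbb R^d)$, $\|u\|_{d/(d-1)}\le C|Eu|(\mathbb R^d)$.

**(F2)** [B] On a cell $P$, each $v\in BD(P)$ has a trace in $L^1(\partial P)$, given a.e. by its one-sided Lebesgue limit. Its extension $\bar v$ by zero satisfies
$$|E\bar v|=|Ev|\llcorner P+|v\odot\nu_P|\,\mathcal H^{d-1}\llcorner\partial P.$$
By Fubini, if $0\in P$ and $BD$ functions converge in $L^1(2P)$ to a $BD$ function, then along a subsequence their traces converge in $L^1(\partial(tP))$ for a.e. $t\in(1,2)$.

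**(F3)** [ACD] Let $u\in BD(\mathbb R^d)$ and $|\xi|=1$. For a.e. $y\in\xi^\perp$, the function $u^\xi_y(t)=u(y+t\xi)\cdot\xi$ is in $BV(\mathbb R)$. For Borel $S$,
$$\int_{\xi^\perp}|Du^\xi_y|(\{t:y+t\xi\in S\})\,dy\le|Eu|(S).$$

**(F4)** [ACD] The set $J_u$ is countably rectifiable with normal $\nu_u$, and $|E^cu|$ vanishes on sets that are $\sigma$-finite for $\mathcal H^{d-1}$. For a.e. $x$, the functions $(u(x+\rho\,\cdot)-u(x))/\rho$ converge in $L^1_{\rm loc}$, as $\rho\to0$, to a linear map with symmetric part $\mathcal Eu(x)$.

**(F5)** [DR1] At $|E^su|$-a.e. point, $dE^su/d|E^su|=a\odot b$ for some vectors $a,b$.

**(F6)** [P; M, Chapter 14] For a positive Radon measure $\mu$, let $\operatorname{Tan}(\mu,x)$ be the set of nonzero local weak\* limits of $c_k\,\mu(x+\rho_k\,\cdot)$, where $c_k>0$ and $\rho_k\to0$. For $\mu$-a.e. $x$ this set is nonempty, and it contains $\operatorname{Tan}(\gamma,y)$ for all $\gamma\in\operatorname{Tan}(\mu,x)$ and $y\in\operatorname{supp}\gamma$. For Borel $S$, $\operatorname{Tan}(\mu\llcorner S,x)=\operatorname{Tan}(\mu,x)$ at $\mu$-a.e. $x\in S$.

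**(F7)** (Morse's covering theorem, [FL, Chapter 1].) Let $\mu$ be a finite Radon measure on an open set $U$, let $K\ge1$, and let $\mathcal P$ be a family of cells $P\Subset U$ with $\mu(\partial P)=0$. Suppose that for $\mu$-a.e. $x$ there are arbitrarily small $r$ and $P\in\mathcal P$ with $B(x,r)\subset P\subset B(x,Kr)$. Then finitely many disjoint members of $\mathcal P$ cover $U$ up to arbitrarily small $\mu$-measure.

**(F8)** [AK; DM, Proposition 1] Let $X(\omega,R)$ be defined on half-open coordinate rectangles of $\mathbb R^k$ and measurable in $\omega$. Suppose that it is subadditive for finite partitions, that $0\le X\le c|R|$, and that $X(\omega,R+z)=X(\tau_z\omega,R)$ for a measure-preserving action of $\mathbb Z^k$. Then almost surely $X(\omega,rR)/|rR|$ converges as $r\to\infty$, for every cube $R$, to a limit independent of $R$.

## 3. Proof of Theorem B

Assume $u\ne0$ and fix a Borel representative. Put $\mu=|Eu|$ and $\Theta(z)=\sup_s s^{1-d}\mu(B(z,s))$. Both $N$ and $\Theta$ are lower semicontinuous, so $O_\lambda$ is open.

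By (F1) and Hölder's inequality, the expression defining $N$ is at most $Cs^{1-d}\mu(\mathbb R^d)$. A ball on which it exceeds $\lambda$ therefore has radius at most $CR_\lambda$, and it meets $\operatorname{supp}u$.

The set where the maximal function of $u$ exceeds $\lambda/2$ has measure at most $CR_\lambda^d$, by the maximal inequality in $L^{d/(d-1)}$. By Vitali's lemma, $\{\Theta>\lambda/2\}$ is covered by balls with $\sum s_j^{d-1}\le CR_\lambda^{d-1}$, and hence $\sum s_j^d\le CR^d_\lambda$. This proves the assertions on $O_\lambda$.

**Lemma 1.** *Let $B=B(x_*,r)$, and suppose $N(z_0)\le\lambda$ for some $z_0$ with $|z_0-x_*|\le8r$. Then there are a rigid motion $a$ and a Borel set $S\subset B$ with $|B\setminus S|\le4^{-d-1}|B|$ such that*
$$|u-a|\le Cr^{1-d}\int_B\min\{1,(\lambda/N)^{1/2}\}\,d\mu\quad\text{on }S.$$

*Proof.* For $z\in B$ and $s\ge r$ we have $B(z,s)\subset B(z_0,10s)$, so
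$$\langle|u|\rangle_{B(z,s)}+s^{1-d}\mu(B(z,s))\le10^d\lambda.\tag{3.1}$$
Let $K>10^d$ be a dimensional constant to be fixed in Step 4. Until then, $C$ is independent of $K$.

Put $Z=\{z\in B:\Theta(z)>K\lambda\}$, an open set. Call a line meeting $B$, with direction $\xi$, *good* if it misses $Z$ and $|u\cdot\xi|\le K\lambda$ a.e. on its intersection with $2B$. For $z\in B$, let $\chi(z,\xi)=1$ if $z+\mathbb R\xi$ is good, and $\chi(z,\xi)=0$ otherwise. This function is Borel by Fubini's theorem. With $\sigma$ the uniform probability on $\mathbb S^{d-1}$, define
$$p(z)=\int\chi(z,\xi)\,d\sigma(\xi),\qquad \beta=r^{1-d}\int_Bp\,d\mu .$$

*Step 1: most lines are good.* By (3.1), each $z\in Z$ has a radius $s<r$ with $\mu(B(z,s))>K\lambda s^{d-1}$. Vitali's lemma covers $Z$ by balls with
$$\sum s_j^{d-1}\le C\mu(2B)/(K\lambda)\le Cr^{d-1}/K.$$
So every projection of $Z$ onto a hyperplane has measure at most $Cr^{d-1}/K$.

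Fix $\xi$. A line meeting $B$ cuts $2B$ in an interval $J$ of length at least $r$, and for a.e. such line
$$\operatorname{ess\,sup}_J|u^\xi_y|\le r^{-1}\int_J|u^\xi_y|+|Du^\xi_y|(J).$$
By (F3) and (3.1), the integral of the right side over these lines is at most $C\lambda r^{d-1}$. By Chebyshev's inequality, the bad lines of direction $\xi$ that meet $B$ form a subset of $\xi^\perp$ of measure at most $Cr^{d-1}/K$. In polar coordinates this gives
$$|\{(x,y)\in B\times B:\text{the line through }x,y\text{ is bad}\}|\le Cr^{2d}/K.\tag{3.2}$$

*Step 2: few good lines pass through points where $N$ is large.* We claim that
$$p(z)\le C\,(K\lambda/N(z))^{1/2}\quad\text{for every }z\in B.\tag{3.3}$$
We may assume $p(z)>0$, so that $\Theta(z)\le K\lambda$. For each $s>0$, (F1) gives a rigid motion $a_s(y)=b_s+W_s(y-z)$ with
$$\langle|u-a_s|\rangle_{B(z,s)}\le CK\lambda.$$
By (2.1), $s|W_s-W_{2s}|\le CK\lambda$. Also $W_s\to0$ as $s\to\infty$, by (2.1) and $u\in L^1$. Summing over the radii $2^ks$ yields $s|W_s|\le CK\lambda$. Hence
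$$\langle|u|\rangle_{B(z,s)}\le|b_s|+CK\lambda.\tag{3.4}$$

Now let $s\le r$. Since $W_s$ is skew, $a_s(z+t\xi)\cdot\xi=b_s\cdot\xi$. If $\chi(z,\xi)=1$, it follows that
$$|b_s\cdot\xi|\le K\lambda+|u-a_s|(z+t\xi)\quad\text{for a.e. }t\in(0,s).$$
Averaging in polar coordinates gives $\int\chi(z,\xi)|b_s\cdot\xi|\,d\sigma\le CK\lambda$.

For a unit vector $e$ we have $\sigma\{|e\cdot\xi|\le t\}\le Ct$. Taking $t=p(z)/(2C)$ shows that the last integral is at least $c\,p(z)^2|b_s|$. Together with (3.4), this gives
$$p(z)^2\big(\langle|u|\rangle_{B(z,s)}+s^{1-d}\mu(B(z,s))\big)\le CK\lambda$$
for $s\le r$. For $s\ge r$ the same bound follows from (3.1). This proves (3.3).

*Step 3: increments along good lines.* Let $D(x,y)=|(u(y)-u(x))\cdot(y-x)|$. For fixed $\xi$, bound increments of $u^\xi_y$ by its variation on the chord of $B$, and apply (F3) to the set $\{z\in B:\chi(z,\xi)=1\}$. We obtain
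$$\int_B\chi(x,\xi)\int_0^{2r}1_B(x+t\xi)\,D(x,x+t\xi)\,t^{d-1}\,dt\,dx\le Cr^{d+2}\int_B\chi(z,\xi)\,d\mu(z).$$
Integrating in $\xi$, the integral of $D$ over pairs lying on good lines is at most $Cr^{2d+1}\beta$. By (3.2) and Chebyshev's inequality, the set
$$\Sigma=\{(x,y)\in B\times B:D(x,y)>Kr\beta\}$$
has measure at most $Cr^{2d}/K$. This also holds if $\beta=0$.

*Step 4: the rigid motion.* We use a simplex argument of the kind found in [CCF]. Choose $x_0,\dots,x_d$ independently and uniformly in the balls of radius $c(d)r$ centred at $x_*,\,x_*+\frac r2e_1,\dots,x_*+\frac r2e_d$. For small $c(d)$, the vectors $(x_i-x_0)/r$ form a uniformly nondegenerate basis. Put
$$S=\{y\in B:(x_i,y)\notin\Sigma\text{ for all }i\}.$$
With probability at least $1-C/K$, no pair $(x_i,x_j)$ lies in $\Sigma$ and $|B\setminus S|\le4^{-d-1}|B|$. Fix $K=K(d)$ so that this probability is positive, and fix such points.

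Let $L$ be the gradient of the affine map interpolating $u$ at the $x_i$. Then $|L(x_i-x_j)\cdot(x_i-x_j)|\le Cr\beta$ for all $i,j$. Polarisation gives $|L^{\rm sym}|\le C\beta/r$. So the rigid motion $a(y)=u(x_0)+L^{\rm skew}(y-x_0)$ satisfies $|u(x_i)-a(x_i)|\le C\beta$.

For $y\in S$, using $(a(y)-a(x_i))\cdot(y-x_i)=0$, we get
$$|(u(y)-a(y))\cdot(y-x_i)|\le D(x_i,y)+Cr\beta\le Cr\beta\qquad(0\le i\le d).$$
Subtracting, $|(u(y)-a(y))\cdot(x_i-x_0)|\le Cr\beta$ for all $i$. Hence $|u(y)-a(y)|\le C\beta$. The lemma follows from (3.3) and $p\le1$. ∎

**Construction of $u_\lambda$.** As in Lipschitz truncation, take a Whitney covering of $O=O_\lambda$. It consists of balls $B_i=B(x_i,r_i)$ with $r_i=\operatorname{dist}(x_i,O^c)/8$, locally finite in $O$ and of bounded overlap, such that the balls $\frac14B_i$ cover $O$. Take a partition of unity $\varphi_i\in C_c^\infty(\frac12B_i;[0,1])$ on $O$ with $|\nabla\varphi_i|\le C/r_i$.

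Lemma 1 gives $a_i$ and $S_i$ with $|u-a_i|\le C\beta_i$ on $S_i$, where
$$\beta_i=r_i^{1-d}\int_{B_i}(\lambda/N)^{1/2}d\mu\le r_i^{1-d}\mu(B_i).$$
By (2.1) and (3.1), $\sup_{B_i}|a_i|\le C\lambda$. Comparing $a_i$ on $S_i$ with the rigid motion from (F1), and using (2.1), we also get
$$\int_{B_i}|u-a_i|\le Cr_i\,\mu(B_i).$$
Define
$$u_\lambda=u-\sum_i\varphi_i(u-a_i).$$
The radii are bounded and $|E(\varphi_i(u-a_i))|(\mathbb R^d)\le C\mu(B_i)$. So the series converges absolutely in $BD(\mathbb R^d)$, and its symmetric gradient is concentrated on $O$. This gives item 2. Item 1 follows because $u_\lambda=\sum\varphi_ia_i$ in $O$, while $|u|\le N\le\lambda$ a.e. outside $O$.

Write $j\sim i$ if $\frac12B_i$ meets $\frac12B_j$. Then $r_j/2\le r_i\le2r_j$, and $B_i\cap B_j$ contains a ball of radius $\frac14\max\{r_i,r_j\}$. Hence $|S_i\cap S_j|\ge\frac124^{-d}|B_i|$, and (2.1) gives
$$\sup_{B_i}|a_i-a_j|\le C(\beta_i+\beta_j).$$
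On $\frac12B_i$ we have $Eu_\lambda=\sum_{j\sim i}(a_j-a_i)\odot\nabla\varphi_j\,\mathcal L^d$. Each ball has boundedly many neighbours, so
$$|Eu_\lambda|(O)\le C\sum_ir_i^{d-1}\beta_i\le C\int_O(\lambda/N)^{1/2}d\mu .$$
This is item 3. Finally, Tonelli's theorem gives
$$\int_0^\infty\int_{\{N>\lambda\}}(\lambda/N)^{1/2}\,d\mu\,\frac{d\lambda}\lambda\le2\mu(\mathbb R^d).$$
Averaging over $\lambda\in[\lambda_0,e^{1/\eta}\lambda_0]$, in the manner of De Giorgi, yields (1.3). ∎

## 4. Dirichlet problems

Every energy $F$ has the following locality property on Borel sets $S$:
$$Eu\llcorner S=Ev\llcorner S\ \Longrightarrow\ F(u,S)=F(v,S).\tag{4.1}$$
Indeed, by (F4) the absolutely continuous, Cantor and jump parts agree separately on $S$. So the jump sets agree on $S$ up to an $\mathcal H^{d-1}$-null set, and their normals agree a.e. up to sign. Since $\zeta\mapsto\zeta\odot\nu$ is injective, the jumps agree up to the same sign.

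In particular, $m_F(w,P)$ is unchanged when a rigid motion is added to $w$.

Let $P_1,\dots,P_J$ be disjoint cells in a bounded open set $U$, and let $w\in BD(U)$. Replace $w$ in each $P_j$ by a function $u_j$ with the same trace. By (F2) and (4.1), the resulting function $u$ satisfies
$$F(u,U)\le\sum_jF(u_j,P_j)+(c_3|Ew|+c_4\mathcal L^d)\Big(U\setminus\bigcup_jP_j\Big).\tag{4.2}$$
If $U$ is a cell, the same inequality therefore holds with $m_F(w,U)$ and $m_F(w,P_j)$ in place of the energies. We call this *gluing*.

The next lemma is of the type used in [BFM].

**Lemma 2.** *Let $P$ be a cell and $v,w\in BD(P)$. Then*
$$|m_F(v,P)-m_F(w,P)|\le C\int_{\partial P}|v-w|\,d\mathcal H^{d-1}.\tag{4.3}$$
*If $F_n$ are energies and $v_n\to w$ in $L^1(P)$, then*
$$\liminf_n m_{F_n}(w,P)\le\liminf_nF_n(v_n,P).\tag{4.4}$$

*Proof.* Let $S_s=\{x\in P:\operatorname{dist}(x,\partial P)\le s\}$, with $s$ small. Use the competitor equal to $w$ in $S_t$ and to $v$ elsewhere, and average over $t\in(0,s)$. By (F2) and the coarea formula,
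$$m_F(w,P)\le F(v,P)+C(\mathcal L^d+|Ew|)(S_s)+\frac Cs\int_{S_s}|v-w|.\tag{4.5}$$
Letting $n\to\infty$ and then $s\to0$ gives (4.4).

Let $\phi$ be $v-w$ extended by zero. Cover $S_s$ by balls $B$ of radius $3s$, centred on $\partial P$, with bounded overlap. By convexity $\phi$ vanishes on half of each ball. So (F1) and (2.1) give $\int_B|\phi|\le Cs|E\phi|(B)$. Summing,
$$\limsup_{s\to0}\frac1s\int_{S_s}|\phi|\le C|E\phi|(\partial P)\le C\int_{\partial P}|v-w|.$$
Apply this and (4.5) to each competitor for $m_F(v,P)$ in place of $v$. Exchanging $v$ and $w$ gives (4.3). ∎

From now on we write $m_n=m_{F_n}$.

**Lemma 3 (change of shape).** *Let $F_n$ be energies. Consider either of these cases:*

- *$w=\ell_A$, $\Pi=\mathbb R^d$ and $\sigma=\mathcal L^d$;*
- *$c_4=0$, $w=u_{x,\zeta,\nu}$, $\Pi=x+\nu^\perp$ and $\sigma=\mathcal H^{d-1}\llcorner\Pi$.*

*Let $V\ni0$ be a cell and $c\geq0$. If $m_n(w,P)\to c\,\sigma(P)$ for all $P=y+\rho V$ with $y\in\Pi$ and $\rho>0$, then the same holds for every cell $P$ meeting $\Pi$.*

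*Proof.* Cells meeting $\Pi$ have $\sigma$-null boundary. By (F7), finitely many disjoint sets $y+\rho V$ fill $P$ up to arbitrarily small $\sigma$-measure. Gluing gives $\limsup m_n(w,P)\le c\,\sigma(P)$.

Now take $V'=y+\rho V\supset\overline P$, and fill $V'\setminus\overline P$ in the same way. Gluing gives $c\,\sigma(V')\le\liminf m_n(w,P)+c\,\sigma(V'\setminus P)$. ∎

The next lemma is where truncation is used. It says that Dirichlet problems with affine data of small oscillation only see the surface density at small jumps.

**Lemma 4.** *Let $F,F'$ be the energies of admissible triples $(f,h,g)$ and $(f,h,g')$. Suppose that $|g-g'|\le\vartheta(|\zeta|)\,|\zeta\odot\nu|$ with $\vartheta$ nondecreasing. Let $P\ni0$ be a cell and $\eta\in(0,1)$. There is $M$, depending only on $P,\eta,d,c_1,\dots,c_4$, such that for all $x,\rho,A$, with $\alpha=1+|A|$,*
$$m_{F'}(\ell_A,x+(1+\eta)\rho P)\le m_F(\ell_A,x+\rho P)+C\big(\eta+\vartheta(M\alpha\rho)\big)\,\alpha|\rho P|.$$

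*Proof.* Put $P_0=x+\rho P$, $P_1=x+(1+\eta)\rho P$ and $W=\alpha|\rho P|$. Choose a competitor $\ell_A+\phi$ with
$$F(\ell_A+\phi,P_0)\le m_F(\ell_A,P_0)+\eta W\le CW,$$
and extend $\phi$ by zero. Then $E\phi$ is concentrated on $P_0$ and has mass at most $CW$.

Apply Theorem B to $\phi$. For $\lambda\ge\lambda_0:=M_0\alpha\rho$ we have $R_\lambda\le\rho\,(C|P|/M_0)^{1/(d-1)}$. Fix $M_0$, depending on $P$ and $\eta$, so large that $O_\lambda\Subset P_1$ and $|O_\lambda|\le\eta|\rho P|$ for all such $\lambda$. By (1.3), choose $\lambda\in[\lambda_0,e^{1/\eta}\lambda_0]$ with $|E\phi_\lambda|(O_\lambda)\le C\eta W$.

The function $v=\ell_A+\phi_\lambda$ is a competitor in $P_1$. Use (4.1) outside $O_\lambda$ and the growth bounds inside it:
$$F(v,P_1)\le F(\ell_A+\phi,P_0)+C\alpha|P_1\setminus P_0|+C|E\phi_\lambda|(O_\lambda)+C\alpha|O_\lambda|\le m_F(\ell_A,P_0)+C\eta W.$$
Moreover $|[v]|\le C\lambda$ and $|Ev|(P_1)\le CW$. Hence $F'(v,P_1)\le F(v,P_1)+C\vartheta(C\lambda)W$. Take $M=Ce^{1/\eta}M_0$. ∎

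## 5. A criterion for Γ-convergence

Call a pair $(\bar f,\bar g)$ *regular* if:

- $\bar f$ is Lipschitz, $0\le\bar f(A)\le c_3|A|+c_4$, and $\bar f(tA)/t$ converges as $t\to\infty$ whenever $A=a\odot b$;
- $\bar g$ is continuous and $0\le\bar g(\zeta,\nu)=\bar g(-\zeta,-\nu)\le c_3|\zeta\odot\nu|$.

Let $\kappa$ be the volume of the unit ball of $\mathbb R^{d-1}$. Consider the following conditions on a sequence of energies $F_n$.

**(V)** For each $x$ and each cell $P\ni0$, as $(1+|A|)\rho\to0$,
$$\limsup_n\big|m_n(\ell_A,x+\rho P)-\bar f(A)|\rho P|\big|=o\big((1+|A|)\rho^d\big).$$

**(S)** For each $x,\zeta,\nu$, as $\rho\to0$,
$$\limsup_n\big|m_n(u_{x,\zeta,\nu},B(x,\rho))-\kappa\rho^{d-1}\bar g(\zeta,\nu)\big|=o(\rho^{d-1}).$$

**(V′)** $m_n(\ell_A,P)\to\bar f(A)|P|$ for all $A$ and all cells $P$, and $\bar g(\zeta,\nu)=\bar f^\infty(\zeta\odot\nu)$.

Note that (V′) implies (V).

**Proposition 5.** *Let $(\bar f,\bar g)$ be regular. Assume either (V) and (S), or (V′). Then $F_n(\cdot,U)$ $\Gamma$-converges to $I_{\bar f,\bar g}(\cdot,U)$ for every bounded open $U$.*

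The proof combines the covering idea of [BFM] with iterated blow-ups, as in [DR2, CFV]. We first isolate the blow-up statement.

**Lemma 6.** *Let $u\in BD(U)$ and $\mu=\mathcal L^d\llcorner U+|Eu|$. For $|E^su|$-a.e. $x$, the matrix $A=\frac{dE^su}{d|E^su|}(x)$ can be written as $a\odot\nu$, with $|\nu|=1$, in such a way that some $\gamma\in\operatorname{Tan}(\mu,x)$ is invariant under translations in $\nu^\perp$. If $\gamma=\lim c_k\,\mu(x+\rho_k\,\cdot)$, then the functions $v_k=c_k\rho_k^{d-1}u(x+\rho_k\,\cdot)$ satisfy $Ev_k\overset*\rightharpoonup A\gamma$ locally.*

*Proof.* Take $x$ where (F5) and (F6) hold and which is a $\mu$-Lebesgue point of $dEu/d\mu$ with value $A=a\odot b$. Since $Ev_k=c_k(Eu)(x+\rho_k\,\cdot)$, the last assertion holds for every tangent measure $\gamma$. Fix one.

As a limit of symmetric gradients, $A\gamma$ satisfies the Saint-Venant identities on $\mathbb R^d$:
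$$(Aq\cdot q)\,\partial_p^2\gamma+(Ap\cdot p)\,\partial_q^2\gamma=2(Ap\cdot q)\,\partial_p\partial_q\gamma\qquad(p,q\in\mathbb R^d).$$
If $p\perp a,b$, choosing $q$ with $Aq\cdot q\neq0$ gives $\partial_p^2\gamma=0$. Mollifications of $\gamma$ are then nonnegative and affine on every line of direction $p$, so $\partial_p\gamma=0$. If $a\parallel b$, we are done.

Otherwise let $p,q$ be the basis of $\operatorname{span}\{a,b\}$ dual to $a,b$. Then $\partial_p\partial_q\gamma=0$. In linear coordinates given by $y\cdot a$, $y\cdot b$ and the projection onto $\{a,b\}^\perp$, this means
$$\gamma=(\gamma_1\otimes\mathcal L^1+\mathcal L^1\otimes\gamma_2)\otimes\mathcal L^{d-2}$$
with locally finite signed measures $\gamma_1,\gamma_2$.

If both are absolutely continuous, then $\mathcal L^d$ is tangent to $\gamma$ at $\gamma$-a.e. point. If, say, $\gamma_1$ has a nonzero singular part, carried by a Lebesgue null set $Z$, then $\gamma\llcorner\{y\cdot a\in Z\}$ is nonzero and invariant along $a^\perp$. Its tangent measures have the same invariance. In either case, (F6) provides the required element of $\operatorname{Tan}(\mu,x)$. It remains to rename and normalise $a$ and $b$. ∎

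*Proof of Proposition 5.* Write $I=I_{\bar f,\bar g}$. By coercivity, the $\Gamma$-liminf is $+\infty$ outside $BD(U)$. Fix $u\in BD(U)$ and $\eta\in(0,1)$, and let $\mu$ be as in Lemma 6. Call a cell $P\Subset U$ *adapted* if $\operatorname{diam}P\le\eta$, $\mu(\partial P)=0$ and
$$\limsup_n|m_n(u,P)-I(u,P)|\le\eta\,\mu(P).\tag{5.1}$$
Steps 1–3 show that the adapted cells satisfy the hypothesis of (F7).

*Step 1: $\mathcal L^d$-a.e. $x$.* By (F4) and (F2), there are an affine map $w$ with $\mathcal Ew=\mathcal Eu(x)$ and balls $B_k=B(x,\rho_k)$, with $\rho_k\to0$ and $\mu(\partial B_k)=0$, such that $\int_{\partial B_k}|u-w|=o(\rho_k^d)$. By differentiation of measures,
$$I(u,B_k)=\bar f(\mathcal Eu(x))|B_k|+o(\rho_k^d).$$
By (4.3) and (V), $B_k$ is adapted for large $k$.

*Step 2: $\mathcal H^{d-1}$-a.e. $x\in J_u$, under (S).* Let $\zeta=[u](x)$, $\nu=\nu_u(x)$ and $w=u^-(x)+u_{x,\zeta,\nu}$. By the definition of $J_u$ and (F2), there are balls $B_k$ as above with $\int_{\partial B_k}|u-w|=o(\rho_k^{d-1})$. By rectifiability and differentiation of measures,
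$$\frac{I(u,B_k)}{\kappa\rho_k^{d-1}}\to\bar g(\zeta,\nu),\qquad\frac{\mu(B_k)}{\kappa\rho_k^{d-1}}\to|\zeta\odot\nu|>0.$$
By (4.3) and (S), $B_k$ is adapted for large $k$.

*Step 3: $|E^cu|$-a.e. $x$ under (V), and $|E^su|$-a.e. $x$ under (V′).* Use the notation of Lemma 6, and note that $|a|\le\sqrt2$. We may assume that $x$ is a $\mu$-Lebesgue point of $dI(u,\cdot)/d\mu$ with value $\bar f^\infty(A)$, and that $\rho^{-d}\mu(B(x,\rho))\to\infty$. In the Cantor case we may also assume
$$\rho^{1-d}\mu(B(x,\rho))\to0,\tag{5.2}$$
because the set where this fails is $\sigma$-finite for $\mathcal H^{d-1}$.

By invariance, $A\gamma=Ev$ for $v(y)=a\,\psi(y\cdot\nu)$ with $\psi$ nondecreasing. For $L\ge1$ consider the cylinder
$$P=\{y:|y\cdot\nu|<1,\ |y-(y\cdot\nu)\nu|<L\}.$$
Choose $t_0$ with $\gamma(t_0P)>0$. By (F1), along a subsequence there are rigid motions $\pi_k$ with $v_k-\pi_k\to v$ in $L^1(2t_0P)$. By (F2), along a further subsequence we can choose $t\in(t_0,2t_0)$ such that the traces converge on $\partial(tP)$, $\gamma(\partial(tP))=0$, and all the cells $P_k=x+\rho_ktP$ have $\mu$-null boundary. Then
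$$c_k\,\mu(P_k)\to\gamma(tP)>0,\qquad c_k\,I(u,P_k)\to\bar f^\infty(A)\,\gamma(tP).\tag{5.3}$$

Let $\ell$ be the affine function of $y\cdot\nu$ that agrees with $v$ on the two bases of $tP$. With $\delta=\psi(t)-\psi(-t)$, we have $\gamma(tP)=\kappa(tL)^{d-1}\delta$. Hence
$$\mathcal E\ell=\frac{\gamma(tP)}{|tP|}A,\qquad\int_{\partial(tP)}|v-\ell|\le C\delta\, t\,(tL)^{d-2}\le\frac CL\gamma(tP).$$
Scaling $\ell+\pi_k$ back gives affine maps $w_k$ with $\mathcal Ew_k=s_kA$ and
$$s_k|P_k|=(1+o(1))\,\mu(P_k),\qquad\int_{\partial P_k}|u-w_k|\le\Big(\frac CL+o(1)\Big)\mu(P_k).$$
Thus $s_k\to\infty$. In the Cantor case, (5.2) also gives $s_k\rho_k\to0$. So (V), respectively (V′), yields
$$\limsup_n\big|m_n(w_k,P_k)-\bar f(s_kA)|P_k|\big|=o(\mu(P_k)).$$
By regularity and (5.3), $\bar f(s_kA)|P_k|=I(u,P_k)+o(\mu(P_k))$. By (4.3), the left side of (5.1) for $P_k$ is therefore at most $(C/L+o(1))\mu(P_k)$. Fix $L$ with $C/L<\eta$. This choice is independent of $x$, and $P_k$ is adapted for large $k$.

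*Step 4: conclusion.* By (F7) with $K=2L$, there are disjoint adapted cells $P_1,\dots,P_J$ with $\mu(U\setminus\bigcup P_j)\le\eta$. Note that $I(u,\cdot)\le C\mu$.

If $u_n\to u$ in $L^1(U)$, then (4.4) and (5.1) give
$$\liminf_nF_n(u_n,U)\ge\sum_j\liminf_nm_n(u,P_j)\ge I(u,U)-C\eta(1+\mu(U)).$$

Conversely, replace $u$ in each $P_j$ by a competitor within $1/n$ of $m_n(u,P_j)$, and call the result $u_n^\eta$. By (4.2) and (5.1),
$$\limsup_nF_n(u_n^\eta,U)\le I(u,U)+C\eta(1+\mu(U)).$$
The difference $u_n^\eta-u$ has zero trace on each $P_j$. So (F1) and Hölder's inequality give
$$\|u_n^\eta-u\|_{L^1(U)}\le C\eta\,|E(u_n^\eta-u)|(U).$$
By coercivity, the upper limit of the right side is at most $C\eta(1+\mu(U))$. Letting $\eta\to0$, with a diagonal argument for the recovery sequence, finishes the proof. ∎

## 6. The deterministic part of Theorem A

Fix an admissible triple for which the relevant limits exist, and a sequence $\varepsilon=\varepsilon_n\to0$. Changes of variables give
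$$G^{f,g}_\varepsilon(u,P)=\varepsilon^dF^{f,g}\big(\varepsilon^{-1}u(\varepsilon\,\cdot),P/\varepsilon\big),\qquad F_\varepsilon^{f^\infty,g}(u,P)=\varepsilon^{d-1}F^{f^\infty,g}\big(u(\varepsilon\,\cdot),P/\varepsilon\big).\tag{6.1}$$
The second identity is used only under (H).

**Part (b).** Let $\bar f$ be the bulk limit of $F^{f,g}$, and put $F_n=G^{f,g}_{\varepsilon_n}$. By (6.1) and Lemma 3,
$$m_n(\ell_A,P)\to\bar f(A)|P|\quad\text{for every }A\text{ and every cell }P.\tag{6.2}$$
Clearly $0\le\bar f\le c_3|A|+c_4$, and $\bar f$ is Lipschitz by (4.3).

Let $A=a\odot\nu$ with $|\nu|=1$, and let $\theta\in(0,1)$. On a cylinder of radius $L$ between the planes $y\cdot\nu=0$ and $y\cdot\nu=1$, the functions $\theta(y\cdot\nu)a$ and $\min\{y\cdot\nu,\theta\}a$ agree on both bases. By (4.3), their Dirichlet values differ by at most $C|a|L^{d-2}$. Apply gluing to the second function, with the subcell $\{y\cdot\nu<\theta\}$. Using (6.2) and letting $L\to\infty$, we get
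$$\bar f(\theta A)\le\theta\bar f(A)+c_4.$$
Hence $\bar f(sA)/s\le\bar f(tA)/t+c_4/s$ for $0<s<t$. So $\bar f(tA)/t$ converges as $t\to\infty$.

With $\bar g(\zeta,\nu)=\bar f^\infty(\zeta\odot\nu)$, the pair $(\bar f,\bar g)$ is regular and (V′) holds. Proposition 5 proves (b).

**Part (a).** Put $F_n=F^{f,g}_{\varepsilon_n}$. The triples $(f,h,g_0)$ and $(f^\infty,h,g)$ are admissible, the latter with $c_2=c_4=0$.

*Condition (V).* Since $g_0$ is $1$-homogeneous, $F_\varepsilon^{f,g_0}=G_\varepsilon^{f,g_0}$. By the proof of (b), these energies satisfy (6.2) with $\bar f=f_{\rm hom}$, and $f_{\rm hom}$ has the properties required for regularity.

By (H), $|g-g_0|\le\vartheta(|\zeta|)|\zeta\odot\nu|$ with $\vartheta$ nondecreasing and $\vartheta(0^+)=0$. The same $\vartheta$ works after replacing $x$ by $x/\varepsilon$. Apply Lemma 4 to the pair $(F_\varepsilon^{f,g},F_\varepsilon^{f,g_0})$ at scale $\rho$, and to the reversed pair at scale $\rho/(1+\eta)$. With $\alpha=1+|A|$, this gives
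$$\limsup_n\big|m_n(\ell_A,x+\rho P)-f_{\rm hom}(A)|\rho P|\big|\le C\big(\eta+\vartheta(M\alpha\rho)\big)\alpha|\rho P|.$$
Letting $\alpha\rho\to0$ and then $\eta\to0$ proves (V).

*Condition (S).* Put $H_\varepsilon=F_\varepsilon^{f^\infty,g}$ and $B=B(x,\rho)$. By (6.1) and Lemma 3,
$$m_{H_\varepsilon}(u_{x,\zeta,\nu},B)\to\kappa\rho^{d-1}g_{\rm hom}(\zeta,\nu).\tag{6.3}$$
This shows that $g_{\rm hom}$ has the required symmetry and bounds. By (4.3) it is continuous.

By (H), for each $\eta>0$ there is $C_\eta$ with $|f-f^\infty|\le\eta|A|+C_\eta$. Almost minimisers $v$ for $H_\varepsilon$ or $F_\varepsilon^{f,g}$ in $B$, with datum $u_{x,\zeta,\nu}$, satisfy $|Ev|(B)\le C(|\zeta|+\rho)\rho^{d-1}$. The two Dirichlet values therefore differ by at most
$$C\eta(|\zeta|+\rho)\rho^{d-1}+C_\eta|B|.$$
Together with (6.3), this proves (S). Proposition 5 now gives the $\Gamma$-convergence.

*Identity (1.2).* We argue as in [DD, Lemma 9.10], using lower semicontinuity of the $\Gamma$-limit on $Q_\nu$. Approximating $u_{0,t\zeta,\nu}$ by affine transitions in thin layers gives
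$$g_{\rm hom}(t\zeta,\nu)\le t\,f_{\rm hom}^\infty(\zeta\odot\nu).$$
Approximating $s(y\cdot\nu)\zeta$ by the staircases $t\lfloor s\,y\cdot\nu/t\rfloor\zeta$ gives
$$f_{\rm hom}(s\,\zeta\odot\nu)\le f_{\rm hom}(0)+s\liminf_{t\to0^+}g_{\rm hom}(t\zeta,\nu)/t.$$
Divide by $s$ and let $s\to\infty$. ∎

## 7. Almost sure existence of the bulk and surface limits

It remains to prove that the energy of a stationary triple almost surely has a bulk limit, and also a surface limit if $c_4=0$. This applies to $F^{f,g_0}$ and $F^{f^\infty,g}$, because pointwise limits preserve measurability and stationarity. The strategy is that of [DM] for the bulk term and of [ACR, CDSZ1, CDSZ2] for measurability and the surface term. We give the details because our integrands need not be continuous.

**Measurability.** Fix a cell $P$ and $w\in BD_{\rm loc}(\mathbb R^d)$. The competitors are the functions $u=w+\phi$ with $\phi$ in
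$$\mathcal X=\{\phi\in L^1(\mathbb R^d;\mathbb R^d):\phi=0\text{ outside }P,\ |E\phi|(\mathbb R^d)=|E\phi|(P)<\infty\}.$$
Total variation on an open set is lower semicontinuous in $L^1$. So $\mathcal X$ is Borel, and $\phi\mapsto|Eu|\llcorner P$ is a Borel kernel.

The quantities $Eu(B(x,1/k))$ and $|Eu|(B(x,1/k))$ are Borel in $(\phi,x)$. Letting $k\to\infty$ gives jointly Borel versions of $\mathcal Eu(x)$, of $\frac{dEu}{d|Eu|}(x)$, and of the set
$$S_u=\{x:k^d|Eu|(B(x,1/k))\to\infty\},$$
which is Lebesgue null and carries $E^su$.

Further, $x\in J_u$ exactly when $u(x+\cdot/k)$ converges in $L^1(B(0,1))$ to some $b+u_{0,\zeta,\nu}$ with $\zeta\ne0$. Restrict $\nu$ to a Borel set containing one point of each antipodal pair. Then $(b,\zeta,\nu)\mapsto b+u_{0,\zeta,\nu}$ is continuous and injective, so it has Borel image and Borel inverse by the Lusin–Souslin theorem. Hence $1_{J_u}$, $[u]$ and $\nu_u$ are jointly Borel in $(\phi,x)$.

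The singular part of the energy is the integral against $|Eu|$ of the function equal to $h$ on $S_u\setminus J_u$, to $g/|[u]\odot\nu_u|$ on $J_u$, and to $0$ elsewhere. Therefore $F(\omega)(w+\phi,P)$ is jointly measurable in $(\omega,\phi)$. The set $\{\omega:m_{F(\omega)}(w,P)<t\}$ is the projection of a measurable subset of $\Omega\times\mathcal X$. It belongs to $\mathcal T$ by the measurable projection theorem.

**The bulk limit.** By gluing and stationarity, $X(\omega,R)=m_{F(\omega)}(\ell_A,R^\circ)$ satisfies the hypotheses of (F8). So almost surely the bulk limit exists for all rational $A$ and all $x$. By (4.3), the functions $A\mapsto r^{-d}m_F(\ell_A,rx+rQ)$ are Lipschitz uniformly in $r$. The limit therefore exists for all $A$.

Gluing along the inclusion $z+rQ\subset(r+2|z|)Q$ gives $\bar f(\omega,A)\le\bar f(\tau_z\omega,A)$ almost surely. Using $-z$ as well shows that $\bar f$ is invariant.

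**The surface limit.** Assume $c_4=0$. First fix $\zeta$ and a direction $\nu$ parallel to an integer vector. Put
$$Y_r(\omega,y)=\kappa^{-1}m_{F(\omega)}(u_{y,\zeta,\nu},B(y,r)).$$
Then $Y_r(\omega,z)=Y_r(\tau_z\omega,0)$ for $z\in\mathbb Z^d$. We shall apply Lemma 3 to the energies $(u,P)\mapsto\varepsilon^{d-1}F(u(\varepsilon\,\cdot),P/\varepsilon)$. In the case we need, $F=F^{f^\infty,g}$, these are the energies $H_\varepsilon$ of Section 6, and we restrict to that case.

*Balls centred at the origin.* Choose a linear isomorphism $T:\mathbb R^{d-1}\to\nu^\perp$ with $T\mathbb Z^{d-1}\subset\mathbb Z^d$. For a rectangle $R\subset\mathbb R^{d-1}$ set
$$V(R)=\{Ty+t\nu:y\in R^\circ,\ |t|<\operatorname{diam}R\},\qquad X(\omega,R)=m_{F(\omega)}(u_{0,\zeta,\nu},V(R)).$$
If rectangles $R_j$ partition $R$, then the $V(R_j)$ are disjoint subsets of $V(R)$, and they cover $V(R)\cap\nu^\perp$ up to an $\mathcal H^{d-1}$-null set. By gluing, $X$ satisfies the hypotheses of (F8) for the action $(\tau_{Tz})$. Since $V(rR)=rV(R)$, (F8) and Lemma 3 show that
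$$\bar g(\omega)=\lim_{r\to\infty}r^{1-d}Y_r(\omega,0)$$
exists almost surely.

*Moving the centre.* If $r\le r'\le2r$ and $|y-y'|\le r'-r$, then
$$Y_{r'}(\omega,y')\le Y_r(\omega,y)+C|\zeta|(r'-r)r^{d-2}.\tag{7.1}$$
To see this, glue along $B(y,r)\subset B(y',r')$ with datum $u_{y',\zeta,\nu}$, and then change the datum on $\partial B(y,r)$ by (4.3). Each step costs at most $C|\zeta|(r'-r)r^{d-2}$. In particular, $\bar g(\tau_z\omega)=\bar g(\omega)$ almost surely.

Fix a rational $\theta\in(0,\frac14)$ and let
$$\Omega_k=\{\omega:|j^{1-d}Y_j(\omega,0)-\bar g(\omega)|\le\theta\text{ for all integers }j\ge k\}.$$
Apply (F8) to the additive process $\int_R1_{\Omega_k}(\tau_{\lfloor y\rfloor}\omega)\,dy$ on $\mathbb R^d$. Its limit $p_k(\omega)\in[0,1]$ has expectation $\mathbb P(\Omega_k)$, which tends to $1$. So almost surely $p_k(\omega)>0$ for some $k$.

For such $\omega$ and $k$, for every $x$ and all large $r$, there is $z\in\mathbb Z^d$ with $|z-rx|\le\theta r$ and $\tau_z\omega\in\Omega_k$. Choose integers $r_\pm\ge k$ with $\theta r\le\pm(r_\pm-r)\le2\theta r$. By (7.1),
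$$Y_{r_+}(\tau_z\omega,0)-C|\zeta|\theta r^{d-1}\le Y_r(\omega,rx)\le Y_{r_-}(\tau_z\omega,0)+C|\zeta|\theta r^{d-1}.$$
Hence
$$\limsup_{r\to\infty}|r^{1-d}Y_r(\omega,rx)-\bar g(\omega)|\le C(1+|\zeta|)\theta.$$
Letting $\theta\to0$ gives convergence for all $x$, outside a null set that does not depend on $x$.

*All $\zeta$ and $\nu$.* Intersect these events over a countable dense set of pairs $(\zeta,\nu)$ of the above type. By (4.3), $r^{1-d}Y_r(\omega,rx)$ is locally Lipschitz in $(\zeta,\nu)$, uniformly in $r$. So the convergence extends to all $\zeta$ and $\nu$. Lemma 3 then replaces the balls by the cubes $Q_\nu$, which gives the surface limit.

Finally, the limit densities are continuous in $A$ and in $(\zeta,\nu)$, and they are almost surely invariant under $(\tau_z)$. They are therefore deterministic in the ergodic case. Together with Section 6, this proves Theorem A. ∎
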